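\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2cm]{geometry}
\numberwithin{equation}{section}
\newcommand{\A}{{\cal A}}
\newcommand{\N}{{\cal N}}
\newcommand{\re}{{\rm Re}\,}
\newcommand{\im}{{\rm Im}\,}
\newcommand{\tr}{{\rm tr}\,}
\newcommand{\Li}{{\rm Li}_2}

\title{QCD and power corrections to the polarized Forward-Backward
asymmetries of $B\to X_s\tau^+\tau^-$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The polarized Forward-Backward asymmetries of $B\to X_s\tau^+\tau^-$ probe the Lorentz structure of the $b\to s\tau^+\tau^-$ interaction. They have been studied in the tree-level parton model, although the decay occurs at dilepton masses where corrections to that model are large. We obtain all sixteen asymmetries in closed form, including the corrections of order $\alpha_s$, $1/m_b^2$ and $1/m_b^3$, for arbitrary vector, scalar, tensor and photon dipole couplings. The scalar--vector interference which governs the null test $\A_{NN}$ has a $1/m_b^2$ correction proportional to the small difference $\mu_\pi^2-\mu_G^2$. At a representative point $\A_{NN}$ is almost unchanged, while the unpolarized asymmetry falls in magnitude by about 30\%.
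\end{abstract}

\section{Introduction}

Rare decays based on $b\to s\ell^+\ell^-$ test the Standard Model (SM) at loop level. The $\tau$ modes have two advantages: the lepton spins can be analyzed, and the lepton mass allows scalar interactions to interfere with the SM amplitude. Single $\tau$ polarizations in the inclusive decay were studied in \cite{single}. Bensalem et al.\ \cite{BLSS} introduced Forward-Backward (FB) asymmetries with one or both leptons polarized. Cornell and Gaur \cite{CG} added the operators generated by neutral Higgs exchange. They found that these operators induce a nonzero $\A_{NN}$ and break the SM relation $\A_{LL}=-\A$.

These calculations, and the later inclusive ones known to us (e.g.\ \cite{later}), use the tree-level decay of a free quark with effective Wilson coefficients. The condition $q^2>4m_\tau^2$, however, places the whole decay in the region where power corrections are enhanced \cite{BI,LT}.

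Much more is known for light leptons. For the SM operators, the rate and angular distribution are known with QCD corrections \cite{omega,angular} and $1/m_b^2$ corrections \cite{Ali,BI,angular}, and the rate and unpolarized asymmetry with $1/m_b^3$ corrections \cite{BB,LT}. The related one-loop helicity rates for vector and dipole currents occur in top decay \cite{FGKM,DFK}. These results do not contain the interference between the spin-0 and spin-1 states of the lepton pair. This interference determines $\A_{NN}$, and it is a large part of the longitudinal asymmetries even in the SM. The closest work which contains it concerns charged currents. There, corrections to $B\to X\tau\bar\nu$ are known in the SM \cite{taunu}, and the $b\to c$ hadronic tensor has been computed for general operators through order $1/m_b^3$ \cite{NPpower} and at one loop \cite{NPloop}.

In this work we derive the corrections of order $\alpha_s$, $1/m_b^2$ and $1/m_b^3$ to all sixteen FB asymmetries, for all ten dimension-six semileptonic operators and both photon dipoles. The problem reduces to twelve functions of $q^2$, which we obtain in closed form for a massless strange quark. We compute them together, so that those already known provide checks of the rest.

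Section 2 gives the effective interaction and the decay rate. Section 3 expresses the asymmetries through the hadronic functions, and section 4 lists these functions. Section 5 contains the numerical analysis and conclusions. The hadronic functions are derived in appendices B and C.

\section{Effective Hamiltonian}

We neglect $m_s$, set the pole mass $m_b=1$, and write
\begin{equation}
s=q^2,\qquad r=\sqrt s,\qquad w=1-s,\qquad y=2m_\tau/r,\qquad \beta=\sqrt{1-y^2},
\end{equation}
where $q$ is the momentum of the lepton pair. With $\overline m$ the $\overline{\rm MS}$ $b$ mass at the scale $\mu$, the hadronic currents are
\begin{equation}
V^\mu=\bar s\gamma^\mu P_Lb,\qquad
T^\mu=-\overline m\,\bar s\,i\sigma^{\mu\nu}q_\nu P_Rb,\qquad
S=\overline m\,\bar sP_Rb=q_\mu V^\mu .
\end{equation}
The effective Hamiltonian gives the matrix element
\begin{align}
{\cal M}=\frac{\alpha G_F}{\sqrt2\pi}V_{tb}V_{ts}^*\Big\{&J^\mu\,\bar\ell\gamma_\mu\ell
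+C_{10}V^\mu\,\bar\ell\gamma_\mu\gamma_5\ell
+S\,\bar\ell(C_{Q_1}+C_{Q_2}\gamma_5)\ell\nonumber\\
&+C_T\,\overline m\,(\bar s\sigma^{\mu\nu}P_Rb)(\bar\ell\sigma_{\mu\nu}P_R\ell)\Big\},
\qquad J^\mu=C_9^{\rm eff}V^\mu+\frac{2C_7^{\rm eff}}{s}T^\mu .
\label{M}
\end{align}
The coefficients may be complex, and $C_T=0$ is the case of \cite{CG}. Operators of opposite chirality are added at the end of section 3. As in \cite{CG}, the four-quark and chromomagnetic operators enter through the effective coefficients. Their nonfactorizable bremsstrahlung and $1/m_c^2$ contributions are not calculated here, and neither are QED corrections.

We work in the dilepton rest frame with the $\tau^-$ along the third axis. The $B$ meson moves along $\vec e=(0,\sin\theta,\cos\theta)$, and $z=\cos\theta$. By self-duality, the operator multiplying $C_T$ equals $-(2/r)\,\vec T\cdot\bar\ell\gamma^0\vec\gamma(1+\gamma_5)\ell$. It therefore needs no further hadronic current.

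Each lepton bilinear is $r$ times a $2\times2$ matrix between rest-frame spinors:
\begin{gather}
\{1,\gamma_5,\gamma^0,\gamma^0\gamma_5\}\to\{-\beta\sigma_3,1,0,y\},\qquad
\vec\gamma\to(\sigma_1,\sigma_2,y\sigma_3),\nonumber\\
\vec\gamma\gamma_5\to i\beta(\sigma_2,-\sigma_1,0),\qquad
\gamma^0\vec\gamma(1+\gamma_5)\to(y\sigma_1,y\sigma_2,\sigma_3-\beta).
\end{gather}
The braces in (\ref{M}) thus become $r(c_0+\vec c\cdot\vec\sigma)$, with
\begin{equation}
c_0=\Pi+U_3,\qquad c_1=-F_1+iK_2,\qquad c_2=-F_2-iK_1,\qquad c_3=-\Sigma-E_3,
\label{c}
\end{equation}
where
\begin{gather}
\vec E=y\vec J+\frac{2C_T}{r}\vec T,\qquad
\vec F=\vec J+\frac{2yC_T}{r}\vec T,\qquad
\vec K=\beta C_{10}\vec V,\qquad
\vec U=\frac{2\beta C_T}{r}\vec T,\nonumber\\
\Sigma=\beta C_{Q_1}S,\qquad \Pi=\Big(C_{Q_2}+\frac yrC_{10}\Big)S .
\label{currents}
\end{gather}

Let $\langle XY^*\rangle$ be the product of two $B\to X_s$ matrix elements, summed over $X_s$ and its phase space at fixed $s$. We normalize it so that $W_{SS}\equiv\langle SS^*\rangle=w^2$ in the parton model. Rotational invariance about $\vec e$ gives
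\begin{equation}
\langle X_iY_j^*\rangle=\frac13M_{XY}\delta_{ij}-\frac i2D_{XY}\epsilon_{ijk}e_k
+Q_{XY}\Big(e_ie_j-\frac13\delta_{ij}\Big),\qquad
\langle X_iS^*\rangle=Z_{XS}\,e_i .
\label{multi}
\end{equation}
In terms of the helicity components $W^{0,\pm}$,
\begin{equation}
M=W^0+W^-+W^+,\qquad D=W^--W^+,\qquad Q=\tfrac12(3W^0-M).
\end{equation}
All these quantities are linear in their first label and antilinear in their second. For example, at $C_T=0$ we have $Z_{E\Sigma}=y\beta C_{Q_1}^*(C_9^{\rm eff}Z_{VS}+2C_7^{\rm eff}Z_{TS}/s)$.

Integrating $\langle|c_0|^2+|\vec c\,|^2\rangle$ over $z$ gives the dilepton mass spectrum,
\begin{gather}
\frac{d\Gamma}{ds}=\frac{G_F^2m_b^5}{192\pi^3}\frac{\alpha^2}{4\pi^2}|V_{tb}V_{ts}^*|^2\,\frac{3s\beta}{4}\,\N,\nonumber\\
\N=2(W_{\Pi\Pi}+W_{\Sigma\Sigma})+\tfrac23(M_{EE}+M_{UU})+\tfrac43(M_{FF}+M_{KK}).
\label{N}
\end{gather}

\section{Polarized FB asymmetries}

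For rest-frame spin directions $\vec s_\mp$ of the $\tau^\mp$, we define the asymmetries by
\begin{equation}
\frac{4}{d\Gamma/ds}\int_{-1}^1dz\;{\rm sgn}(z)\,\frac{d^2\Gamma(\vec s_-,\vec s_+)}{ds\,dz}
=\A+\A_i^-s_-^i+\A_i^+s_+^i+\A_{ij}s_-^is_+^j ,
\end{equation}
with $i,j=L,T,N$. These axes are $(\hat3,-\hat2,\hat1)$ for the $\tau^-$ and $(-\hat3,-\hat2,-\hat1)$ for the $\tau^+$.

The spin projectors are $(1+\vec s_-\cdot\vec\sigma)/2$ and $(1-\vec s_+\cdot\vec\sigma)/2$. Taking the trace, the squared amplitude is proportional to
\begin{align}
&|c_0|^2+|\vec c\,|^2+2\re(c_0\vec c^{\,*})\cdot(\vec s_--\vec s_+)
+i(\vec c\times\vec c^{\,*})\cdot(\vec s_-+\vec s_+)\nonumber\\
&+(|\vec c\,|^2-|c_0|^2)\,\vec s_-\cdot\vec s_+
-2\re[(\vec c\cdot\vec s_-)(\vec c^{\,*}\cdot\vec s_+)]
+2\im(c_0\vec c^{\,*})\cdot(\vec s_-\times\vec s_+).
\label{spin}
\end{align}
The only terms of (\ref{multi}) which are odd in $z$ are proportional to $z$ or $z\sin\theta$. Their FB integrals are $1$ and $2/3$. Writing $[mn]$ for the FB integral of $\langle c_mc_n^*\rangle$, we find
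\begin{gather}
[00]=2\re Z_{U\Pi},\qquad[33]=2\re Z_{E\Sigma},\qquad[11]=[22]=\re D_{FK},\nonumber\\
[12]=-\tfrac i2(D_{FF}+D_{KK}),\qquad[03]=-Z_{E\Pi}^*-Z_{U\Sigma},\nonumber\\
[31]=\tfrac{2i}3Q_{EK},\qquad[32]=\tfrac23Q_{EF},\qquad
[01]=-\tfrac{2i}3Q_{UK},\qquad[02]=-\tfrac23Q_{UF}.
\end{gather}
Substitution in (\ref{spin}) gives the sixteen asymmetries:
\begin{align}
\N\A&=2\re(D_{FK}+Z_{E\Sigma}+Z_{U\Pi}),\label{first}\\
\N\A_L^\mp&=\pm(D_{FF}+D_{KK})-2\re(Z_{E\Pi}+Z_{U\Sigma}),\\
\N\A_T^\mp&=\tfrac43\re(Q_{EK}\pm Q_{UF}),\\
\N\A_N^\mp&=\tfrac43\im(Q_{UK}\pm Q_{EF}),\\
\N\A_{LL}&=2\re(-D_{FK}+Z_{E\Sigma}+Z_{U\Pi}),\\
\N\A_{NN}&=-\N\A_{TT}=2\re(Z_{U\Pi}-Z_{E\Sigma}),\\
\N\A_{NT}&=\N\A_{TN}=2\im(Z_{U\Sigma}-Z_{E\Pi}),\\
\N\A_{LT}&=\tfrac43\re(Q_{EF}-Q_{UK}),\qquad\N\A_{TL}=-\tfrac43\re(Q_{EF}+Q_{UK}),\\
\N\A_{LN}&=\tfrac43\im(Q_{UF}-Q_{EK}),\qquad\N\A_{NL}=-\tfrac43\im(Q_{UF}+Q_{EK}).\label{last}
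\end{align}

No expansion in QCD has been made so far. These formulae also hold if $J^\mu$ includes the full nonlocal charm contribution, since a photon couples only to $\bar\ell\gamma_\mu\ell$. In particular, the null test of \cite{BLSS,CG}, $\A_{NN}=0$ for $C_{Q_1}=C_T=0$, survives all QCD corrections. It can also be made quantitative. Let $C_T=0$, and let $f=2W_{\Sigma\Sigma}/\N$ be the fraction of the rate due to $C_{Q_1}$. The Cauchy--Schwarz inequality gives $|Z_{J\Sigma}|^2\le M_{JJ}W_{\Sigma\Sigma}$, and (\ref{N}) gives $(1-f)\N\ge\frac23(2+y^2)M_{JJ}$. Hence
\begin{equation}
\A_{NN}^2\le\frac{3y^2}{2+y^2}\,f(1-f).
\label{bound}
\end{equation}

In the parton model,
\begin{gather}
D_{JV}=2w^2\Big(C_9^{\rm eff}+\frac{2C_7^{\rm eff}}s\Big),\qquad
Z_{JS}=\frac{w^2}r(C_9^{\rm eff}+2C_7^{\rm eff}),\nonumber\\
Q_{JV}=\frac{w^3}sC_9^{\rm eff},\qquad
Q_{JJ}=\frac{w^3}s\Big(|C_9^{\rm eff}|^2-\frac{4|C_7^{\rm eff}|^2}s\Big).
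\end{gather}
Up to overall signs, which we cannot compare because the spin axes are not specified there, this limit agrees with \cite{CG} except in two respects. First, all scalar interference terms must contain the combination $C_9^{\rm eff}+2C_7^{\rm eff}$. The printed $\A$, $\A_{LL}$, $\A_L^-$ and $\A_{NT}$ depart from it. Second, $\A_{LT}$ and $\A_{TL}$ must be proportional to the $Q_{JJ}$ above. On this point we agree with eq.\ (46) of \cite{BLSS}.

For $m_s=0$ and $s<1$, the operators with a right-handed strange quark do not interfere with (\ref{M}) at the orders we calculate. By parity, they add to $\N$ and to each numerator the same expression with primed coefficients, $D\to-D$ and $\vec U\to-\vec U$. Here the primed tensor operator has $P_L$ in both bilinears.

\section{QCD and power corrections}

The asymmetries are fixed by the twelve real functions of table \ref{tab:power}, which are symmetric in the labels $V,T$. With $a_s=\alpha_sC_F/4\pi$, each of them has the expansion
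\begin{equation}
\Phi=\Phi^{(0)}(1+a_s\Omega)+a_s\big(w^2k[\Phi]+R[\Phi]\big)
+\frac{c_\pi\mu_\pi^2+c_G\mu_G^2}{6m_b^2}+\frac{c_D\rho_D^3+c_{LS}\rho_{LS}^3}{6m_b^3},
\label{main}
\end{equation}
up to terms of order $\alpha_s^2$, $\alpha_s/m_b^2$ and $1/m_b^4$. The four heavy quark parameters are the usual ones, defined in (\ref{HQE}). The parton values $\Phi^{(0)}$ are $w^2(1+2s)$, $3w^2$ and $w^2(2+s)$ for $sM_{VV}$, $M_{VT}$ and $M_{TT}$, and $w^2$ for the other nine functions.

Write $l_s=\ln s$, $l_w=\ln w$ and $l_+=\ln(1+r)$. The function $\Omega$ is the known correction to a scalar current \cite{CD},
\begin{equation}
\Omega=9-\frac{4\pi^2}3-8\Li(s)-4l_sl_w-\Big(10-\frac4s\Big)l_w-\frac{4s}wl_s ,
\end{equation}
so that $k[W_{SS}]=R[W_{SS}]=0$. To this order $\Omega$ cancels in every asymmetry at fixed $s$.

The virtual terms follow from the one-loop heavy-to-light form factors \cite{virtual}. Relative to $S$, these multiply the longitudinal and transverse tree amplitudes of $i=V,T$ by $1+a_sk_i^{0}$ and $1+a_sk_i^{\perp}$. With $\Lambda=-wl_w/s$,
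\begin{gather}
k_V^0=-2+2\Lambda,\qquad k_T^0=-6+4\Lambda+8\ln(m_b/\mu),\nonumber\\
k_V^\perp=-2+3\Lambda,\qquad k_T^\perp=-6+2\Lambda+8\ln(m_b/\mu).
\end{gather}
Thus $k[\Phi]$ equals $k_i^0$ for the $Z_{iS}$ rows, $k_i^\perp+k_j^\perp$ for the $D_{ij}$ rows and $k_i^0+k_j^0$ for the $W^0_{ij}$ rows. For the remaining rows,
\begin{equation}
k[sM_{VV}]=2k_V^0+4sk_V^\perp,\quad
k[M_{VT}]=k_V^0+k_T^0+2k_V^\perp+2k_T^\perp,\quad
k[M_{TT}]=2sk_T^0+4k_T^\perp .
\end{equation}

For the real emission terms we define
\begin{gather}
G=\frac{\pi^2}{12}-\frac12\Li(w),\qquad I=\frac{\pi^2}6+2\Li(-r),\qquad R_0=8w^2G+4swl_s,\nonumber\\
Y_0=\frac1{4r}\Big[l_s\ln\frac{1-r}{1+r}+2\Li(r)-2\Li(-r)\Big],\qquad Y_1=\frac{\pi^2}6+G .
\end{gather}
The results are
\begin{align}
R[rZ_{VS}]&=R_0-4s(7-2s)I+4w(6-s)l_+-6r(4-r)(1-r)^2,\label{Rfirst}\\
R[Z_{TS}/r]&=R_0+4(1-4s+2s^2)I+4w(3-2s)l_+-2(3+8r+2s)(1-r)^2,\\
R[D_{VV}/2]&=R_0-4s(5-2s)I+4w(5-2s)l_++(1-18r-5s)(1-r)^2,\\
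R[D_{VT}/2]&=R_0-2(1+13s-4s^2)I+2w(13-3s)l_++2(2-11r)(1-r)^2,\\
R[D_{TT}/2]&=R_0-4s(4-3s)I+4w(5-4s)l_+\nonumber\\
&\quad+\tfrac13(1-58r-24s+2r^3+s^2)(1-r)^2,\\
R[sW^0_{VV}]&=4s\big[w(13-s)+(5+7s)l_s+2(5+12s-s^2)Y_0-2(7+s)Y_1\big],\\
R[W^0_{VT}]&=-6w(1+s)-2s(5+s)l_s-8s(3+s)Y_0+4(1+3s)Y_1,\\
R[W^0_{TT}/s]&=-2w(13-3s)-4(3+2s)l_s-8(3+6s-s^2)Y_0+32Y_1,\\
R[sM_{VV}]&=4sw(1+s)+8s^2l_s,\\
R[M_{VT}]&=2w(1-3s)-4s^2l_s,\\
R[M_{TT}]&=\tfrac23w(1+s+4s^2)+4s^2l_s .\label{Rlast}
\end{align}

\begin{table}[ht]
\centering\footnotesize
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|c|c|c|c|}\hline
$\Phi$&$c_\pi$&$c_G$&$c_D$&$c_{LS}$\\\hline
$rZ_{VS}$&$-p$&$p$&$-11-6s-7s^2$&$-p$\\
$Z_{TS}/r$&$-p$&$-1-6s+15s^2$&$1+2s+5s^2$&$-c_G$\\
$D_{VV}/2$&$-p$&$-9-14s+15s^2$&$1+2s+5s^2$&$1+6s-15s^2$\\
$D_{VT}/2$&$-p$&$-7-10s+9s^2$&$-5-2s-s^2$&$-c_G$\\
$D_{TT}/2$&$-p$&$-9+2s-s^2$&$-11-6s-7s^2$&$3p$\\\hline
$sW^0_{VV}$&$-w(3+13s)$&$3+10s-17s^2$&$5+6s+29s^2-16/w$&$13+6s+33s^2-16/w$\\
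$W^0_{VT}$&$-3w^2$&$-1-6s+3s^2$&$17+14s-7s^2-16/w$&$17+14s-3s^2-16/w$\\
$W^0_{TT}/s$&$w(13+3s)$&$-13-6s+15s^2$&$13-10s+5s^2-16/w$&$13+6s-15s^2-16/w$\\\hline
$W_{SS}$&$-3w^2$&$3(1-2s+5s^2)$&$5+14s+5s^2-16/w$&$-c_G$\\
$sM_{VV}$&$-3w^2(1+2s)$&$3(1-15s^2+10s^3)$&$37+24s+33s^2+10s^3-48/w$&$-c_G$\\
$M_{VT}$&$-9w^2$&$-3(5+6s-7s^2)$&$39+42s-9s^2-48/w$&$-c_G$\\
$M_{TT}$&$-3w^2(2+s)$&$-3(6+3s-5s^3)$&$26+33s+24s^2+5s^3-48/w$&$-c_G$\\\hline
\end{tabular}
\caption{Coefficients of the power corrections in (\ref{main}), with $p=3+2s+3s^2$.}
\label{tab:power}
\end{table}

These results hold for $s<1$, and so cover averages with an upper cut, such as the cut $s<0.8$ of \cite{CG}. At order $1/m_b^3$ there are further terms localized at $s=1$, including weak annihilation \cite{LT}, which we do not determine. Through (\ref{multi}) and (\ref{spin}), the same twelve functions give the whole $\tau$-pair spin density matrix to the same accuracy.

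The results pass the following checks.
\begin{itemize}
\item At order $\alpha_s$, the $M_{ij}$ reproduce the functions $\omega_{99}$, $\omega_{79}$ and $\omega_{77}$ of \cite{omega}. Also, $D_{VV}$ and $W_{VV}^0$ reproduce the top helicity rates of \cite{FGKM}.
\item The power corrections to the $M_{ij}$ agree for $s<1$ with eq.\ (6) of \cite{LT}. The $1/m_b^2$ terms of $D_{VV}$ and $D_{VT}$ agree with \cite{BI}.
\item The power corrections to $W_{SS}$ and $Z_{VS}$ are the same whether $S$ is treated as a scalar current or as $q\cdot V$.
\item As $s\to0$ the longitudinal polarization vector tends to $q^\mu/r$. This requires $rZ_{VS}=W_{SS}$ and $Z_{TS}/r=W^0_{VT}$ at $s=0$, and both relations hold at each order.
\item As $s\to1$ the ratio $R/w^2$ has the same limit, $2\pi^2/3+6\ln2-11$, for all five $Z$ and $D$ functions, as expected for a static quark.
\end{itemize}

\section{Numerical analysis and Conclusions}

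In the case $C_T=0$, the asymmetries $\A_{NN}$ and $\A$ are governed mainly by $Z_{VS}$ and $D_{VV}$ respectively. Their $1/m_b^2$ corrections are very different:
\begin{equation}
rZ_{VS}=w^2-\frac{\mu_\pi^2-\mu_G^2}{6m_b^2}(3+2s+3s^2),\qquad
\frac{rZ_{VS}}{D_{VV}/2}=1+\frac{\mu_G^2}{m_b^2}\,\frac{2(3+4s-3s^2)}{3w^2}.
\label{ratio}
\end{equation}
The first correction vanishes in the limit $\mu_\pi^2=\mu_G^2$, which has been proposed as an approximation for the $B$ meson \cite{BPS}. The second is independent of $\mu_\pi^2$ and is fixed by the $B^*$--$B$ mass splitting. If numerator and denominator are each integrated over $0.6<s<0.8$, it amounts to $31\,\mu_G^2/m_b^2\simeq0.47$.

Tables \ref{tab:fun} and \ref{tab:asym} evaluate our formulae at $s=0.64$ with the inputs of appendix A. We factor out $1+a_s\Omega$ and do not expand the ratios. The numbers only show the size of the corrections. A comparison with data requires averaging over $s$ and a treatment of the charm resonances, and the expansion deteriorates as $s\to1$.

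\begin{table}[ht]
\centering\small
\begin{tabular}{|c|rrrr||c|rrrr|}\hline
&parton&$\alpha_s$&$1/m_b^2$&$1/m_b^3$&&parton&$\alpha_s$&$1/m_b^2$&$1/m_b^3$\\\hline
$rZ_{VS}$&1&$-0.024$&$-0.015$&$-0.014$&$sQ_{VV}$&0.36&$-0.038$&0.019&0.025\\
$Z_{TS}/r$&1&$-0.088$&$-0.098$&0.007&$Q_{VT}$&0&0.013&0.069&0.049\\
$D_{VV}/2$&1&$-0.013$&$-0.354$&0.007&$Q_{TT}$&$-0.36$&0.121&0.120&0.053\\
$D_{VT}/2$&1&$-0.120$&$-0.313$&$-0.019$&$sM_{VV}$&2.28&$-0.047$&$-0.168$&$-0.084$\\
$D_{TT}/2$&1&$-0.228$&$-0.282$&$-0.040$&$M_{VT}$&3&$-0.333$&$-0.376$&$-0.104$\\
$W_{SS}$&1&0&0.095&$-0.027$&$M_{TT}$&2.64&$-0.553$&$-0.410$&$-0.110$\\\hline
\end{tabular}
\caption{Contributions to the hadronic functions at $s=0.64$, in units of $w^2$.}
\label{tab:fun}
\end{table}

\begin{table}[ht]
\centering
\begin{tabular}{|c|c|c|c|c|c|c|}\hline
&$\A=-\A_{LL}$&$\A_L^-$&$\A_L^+$&$\A_T^\mp$&$\A_{LT}$&$\A_{NN}/C_{Q_1}$\\\hline
parton model&$-0.152$&0.484&0.093&$-0.034$&0.089&$-0.023$\\
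corrected&$-0.105$&0.425&0.150&$-0.034$&0.086&$-0.023$\\\hline
\end{tabular}
\caption{Asymmetries at $s=0.64$ for the SM operators. The last column is the linear response to a real $C_{Q_1}$.}
\label{tab:asym}
\end{table}

Our conclusions are as follows.
\begin{enumerate}
\item Equations (\ref{first})--(\ref{last}) and (\ref{main}) give all sixteen FB asymmetries with their $\alpha_s$, $1/m_b^2$ and $1/m_b^3$ corrections, for general semileptonic and photon dipole couplings.
\item The parton model is inadequate for $\A$, $\A_{LL}$ and $\A_L^\mp$. In our example $|\A|$ falls by about 30\% and $\A_L^+$ rises by about 60\%. A departure of this size from the parton values would not by itself indicate new physics.
\item The scalar signal $\A_{NN}$ is much more stable, owing to the cancellation in (\ref{ratio}). The ratio $\A_{NN}/\A$ is therefore about 45\% larger than in the parton model in our example.
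\item In the absence of tensor operators, a measured $\A_{NN}$ bounds the scalar share of the rate from below through (\ref{bound}), with no hadronic input.
\end{enumerate}

\appendix
\section{Input parameters}

The masses are those of \cite{CG}. The other values are illustrative.
\begin{gather*}
m_b=\mu=4.8~{\rm GeV},\qquad m_\tau=1.77~{\rm GeV},\qquad\alpha_s=0.22,\\
C_7^{\rm eff}=-0.32,\qquad C_9^{\rm eff}=4.4,\qquad C_{10}=-4.2,\\
\mu_\pi^2=0.40~{\rm GeV}^2,\qquad\mu_G^2=0.35~{\rm GeV}^2,\qquad\rho_D^3=-\rho_{LS}^3=0.10~{\rm GeV}^3 .
\end{gather*}

\section{One-gluon corrections}

We now use the $b$ rest frame, with the third axis along $P=p_b-q$. Define
\begin{equation}
a=P^0+P^3,\quad b=P^0-P^3,\quad v=1-a,\quad t=1-b,\quad\delta=a-b,\quad u=ab .
\end{equation}
Then $tv=s$, $a+b=w+u$ and $r\le t\le1$. In two-component form each current is $s_L^\dagger(\Gamma_Lb_L+\Gamma_Rb_R)$. Contracting with the polarization vectors, with the longitudinal component defined as $X_0=\vec X\cdot\vec e$, gives the nonzero vertices
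\begin{gather}
S:\ \Gamma_R=1,\qquad rV_0:\ \Gamma_L={\rm diag}(-v,t),\qquad T_0/r:\ \Gamma_R={\rm diag}(-1,1),\nonumber\\
V_-/\sqrt2:\ \Gamma_L=\sigma_-,\qquad T_-/\sqrt2:\ \Gamma_R=t\sigma_-,\qquad
\sigma_-=\begin{pmatrix}0&0\\1&0\end{pmatrix}.
\label{vertices}
\end{gather}
Helicity $+$ follows by exchanging the two spinor components together with $a\leftrightarrow b$. At tree level $b=0$ and the strange spinor is $(0,\sqrt w)$. Each product of two currents (\ref{vertices}) of equal helicity then gives $w^2$, and $W^+=0$.

The soft and collinear singularities multiply the tree result by a factor which does not depend on the current. In the difference $\Phi-(\Phi^{(0)}/w^2)W_{SS}$ they therefore cancel separately in the virtual and real parts. The virtual part is $a_sw^2k[\Phi]$. The real part is $a_sR[\Phi]$, and can be computed in four dimensions.

Let the gluon have light-cone components $(xa,\bar xb)$, where $\bar x=1-x$, and energy $d/2$, where $d=xa+\bar xb$. The strange spinor $\xi$ and the two gluon spinors are
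\begin{equation}
\xi=(\sqrt{xb},\sqrt{\bar xa}),\qquad\kappa=(\sqrt{\bar xb},-\sqrt{xa}),\qquad
\tilde\kappa=(\sqrt{xa},\sqrt{\bar xb}).
\end{equation}
In radiation gauge the two gluon polarizations are $\varepsilon\equiv\vec\sigma\cdot\vec\epsilon^{\,*}=\sqrt2\kappa\tilde\kappa^T/d$ and $\sqrt2\tilde\kappa\kappa^T/d$. With $g={\rm diag}(1/a,1/b)$, emission from the two quark lines gives
\begin{equation}
\xi^T\Big[\varepsilon\,g\,(\Gamma_L+\Gamma_R)
+\frac1d(\Gamma_L\kappa\kappa^T-\Gamma_R\tilde\kappa\tilde\kappa^T)\,\varepsilon\Big],
\end{equation}
acting on the $b$ spinor. We collect the two gluon and two $b$ spin states in a four-component amplitude $\sqrt2A/d$. With
\begin{equation}
f_1=-x\sqrt{\bar x/a},\qquad f_2=-\bar x\sqrt{x/b},\qquad f_3=b\sqrt{\bar x/a},\qquad f_4=-a\sqrt{x/b},
\end{equation}
the amplitudes are
\begin{align}
A[S]&=(\delta f_1,\ \delta f_2,\ vf_3,\ tf_4),\nonumber\\
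A[rV_0]&=\big((2ta^2-\delta)f_1,\ (2vb^2+\delta)f_2,\ -vf_3,\ tf_4\big),\nonumber\\
A[T_0/r]&=\big(-\delta f_1,\ \delta f_2,\ -[1+(\bar x-x)a]f_3,\ [1-(\bar x-x)b]f_4\big),\nonumber\\
A[V_-/\sqrt2]&=\big((\delta-u)f_2,\ \bar x^{3/2}b\sqrt a,\ f_4,\ 0\big),\nonumber\\
A[T_-/\sqrt2]&=t\big(\delta f_2,\ 0,\ (1+\bar xb)f_4,\ x\sqrt{\bar x}\,a^{3/2}\big).
\end{align}
The phase space is $\frac{du}{2\pi}\frac{\delta}{8\pi}\frac{dx}{8\pi}$, with $|du|=\delta\,dt/t$, compared with $w/8\pi$ at tree level. Real emission therefore contributes
\begin{equation}
a_s\int_r^1\frac{dt}t\,\{A\cdot A'\},\qquad
\{\,\cdot\,\}\equiv2\delta^2\int_0^1\frac{dx}{d^2}\,(\,\cdot\,),
\end{equation}
to the product of two currents.

Since $d$ is linear in $x$, the inner integrals are elementary. With $\lambda=\ln(a/b)$,
\begin{equation}
\{f_1^2\}=\frac{\delta(a+5b)-2b(2a+b)\lambda}{a\delta^2},\qquad
\{f_3^2\}=\frac{2b(\delta-b\lambda)}a,\qquad
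\{x\bar x\}=\frac{2(a+b)\lambda}\delta-4 .
\end{equation}
The integrals of $f_2^2$ and $f_4^2$ follow from $a\leftrightarrow b$. All others needed are linear combinations of these five. Define
\begin{equation}
h=\delta(1+7b/a)-4b(1+b/a)\lambda,\qquad\phi=a+b-2u\lambda/\delta .
\end{equation}
After the subtraction of the scalar rate, $R[\Phi]=\int_r^1{\cal I}[\Phi]\,dt/t$, where
\begin{align}
{\cal I}[rZ_{VS}]&=-2v(h+2b\delta-2u\lambda),\nonumber\\
{\cal I}[Z_{TS}/r]&=-2h+4\delta(2b+w)-4b(2w+u)\lambda,\nonumber\\
{\cal I}[D_{VV}/2]&=-2h+\delta(6a+14b-4u)+4b(u-3a-2b)\lambda,\nonumber\\
{\cal I}[D_{VT}/2]&=-2h+\delta(5a+13b)-2[4b^2+u(5+\delta)]\lambda,\nonumber\\
{\cal I}[D_{TT}/2]&=-2h+\delta[4a+12b+2u(t+v)]-4[2b^2+u(2+at)]\lambda,\nonumber\\
{\cal I}[sW^0_{VV}]&=8s\delta^2-4s(3w+2u)\phi,\qquad{\cal I}[sM_{VV}]=8s\delta^2,\nonumber\\
{\cal I}[W^0_{VT}]&=2(t+v)\delta^2+2(\delta^2+u-w)\phi,\qquad{\cal I}[M_{VT}]=4\delta^2(\phi+t+v),\nonumber\\
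{\cal I}[W^0_{TT}/s]&=4(2w+u)\phi,\qquad{\cal I}[M_{TT}]=4\delta^2(\phi+2s).
\end{align}
All of these are finite at $b=0$. We reduce them with $u=1+s-t-v$, $(t+v)^2=\delta^2+4s$, $v/a=1/a-1$ and
\begin{equation}
\frac{b^2}a=t^2+(s-2)t+w^2+w^2\frac va,\qquad
\frac{\delta b}a=-t^2+wt+1-w^2-w^2\frac va .
\end{equation}
Apart from powers of $t$, the integrals which remain, with measure $dt/t$, are
\begin{gather}
v/a\to l_+,\qquad\lambda\to I,\qquad v\lambda/a\to G,\qquad
\lambda/\delta\to Y_0,\qquad(t+v)\lambda/\delta\to Y_1,\nonumber\\
t\lambda\to wl_++\tfrac s2l_s+1-r,\qquad
t^2\lambda\to\tfrac{1-s^2}2l_++\tfrac{s^2}4l_s+\tfrac w4(3-2r),\nonumber\\
v\lambda\to wl_+-\tfrac s2l_s-r(1-r),\qquad
v^2\lambda\to\tfrac{1-s^2}2l_+-\tfrac{s^2}4l_s-\tfrac w4(2r-s).
\end{gather}
They follow from $\lambda=\ln(1-v)-\ln(1-t)$. For $Y_{0,1}$, substituting $t\to s/t$ in the first logarithm gives the principal value integrals
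\begin{equation}
Y_1\pm2rY_0=-{\rm P}\!\int_s^1dt\Big(\frac2{t\mp r}-\frac1t\Big)\ln(1-t)
=\frac{\pi^2}6+l_s\ln(1\mp r)+2\Li(\pm r).
\end{equation}
Collecting terms gives (\ref{Rfirst})--(\ref{Rlast}).

\section{Power corrections}

We expand the strange propagator in the background gluon field, as in \cite{DMT}, but in two-component form. Let $\psi,\chi$ be the upper and lower components of the rephased QCD $b$ field, so that $b_{R,L}=(\psi\pm\chi)/\sqrt2$. Let $\pi^\mu=iD^\mu$ and $X=\vec\sigma\cdot\vec\pi$. In this appendix angle brackets are forward $B$ matrix elements divided by $2m_B$. The Dirac equation and $b$ number conservation give
\begin{equation}
\chi=(2+\pi^0)^{-1}X\psi,\qquad\pi^0\psi=X\chi,\qquad
\langle\psi^\dagger\psi+\chi^\dagger\chi\rangle=1 .
\end{equation}
For any spin matrix $\Xi$, the heavy quark parameters are defined by
\begin{equation}
\langle\psi^\dagger\Xi\,\pi^k(\pi^0)^n\pi^l\psi\rangle
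=\frac12\tr\Big[\Xi\Big(\frac{p_1}3\delta^{kl}+\frac{ip_2}6\epsilon^{klm}\sigma^m\Big)\Big],\qquad
(p_1,p_2)=\begin{cases}(\mu_\pi^2,\mu_G^2),&n=0,\\(-\rho_D^3,\rho_{LS}^3),&n=1.\end{cases}
\label{HQE}
\end{equation}
Put $\kappa_2=\mu_\pi^2-\mu_G^2$ and $\kappa_3=-\rho_D^3-\rho_{LS}^3$. Then $\langle\psi^\dagger\psi\rangle=1-\kappa_2/4+\kappa_3/4$ and $\langle\psi^\dagger\pi^0\psi\rangle=\kappa_2/2-\kappa_3/4$.

Take two currents from (\ref{vertices}), with vertices $\Gamma,\Gamma'$ and $b$ chiralities $\nu,\nu'$, where $\nu=1$ for $S,T$ and $\nu=-1$ for $V$. Their forward amplitude is
\begin{equation}
{\cal T}=2\big\langle(\psi+\nu'\chi)^\dagger\Gamma'^\dagger
(g^{-1}+\pi^0+X)^{-1}\Gamma(\psi+\nu\chi)\big\rangle .
\end{equation}
The decay is given by the poles at $b=0$. At fixed $s$ the measure is $|\vec q\,|\,dq^0\propto\delta^2db/t$, so the hadronic function is
\begin{equation}
{\cal R}[{\cal T}]\equiv\mathop{\rm Res}_{b=0}\ \frac{\delta^2}t\,{\cal T},
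\qquad a=\frac{w-b}{1-b}.
\end{equation}
The normalization is fixed by the parton result ${\cal R}[1/b]=w^2$.

Terms with an odd number of spatial derivatives vanish by parity, and $\pi^0$ acting directly on $\psi$ counts as second order. Through third order, therefore,
\begin{equation}
\tfrac12{\cal T}=\langle\psi^\dagger\Gamma'^\dagger(g-g^2\pi^0)\Gamma\psi\rangle
+\langle\Theta'^\dagger(g-g^2\pi^0)\Theta\rangle,\qquad
\Theta=Xg\Gamma\psi-\nu\Gamma\chi .
\end{equation}
We insert (\ref{HQE}) and use the identities
\begin{equation}
\sigma^k\Xi\sigma^k=2\tr\Xi-\Xi\equiv\widetilde\Xi,\qquad
i\epsilon^{klm}\sigma^l\Xi\sigma^k=\sigma^m\tr\Xi-\tr(\Xi\sigma^m).
\end{equation}
With $H=g\Gamma$, ${\cal Y}=\Gamma\Gamma'^\dagger$ and ${\cal X}=\nu\Gamma\widetilde H'^\dagger+\nu'\widetilde H\Gamma'^\dagger$, the result is
\begin{align}
{\cal T}=\tr\Big\{&g{\cal Y}-\frac{\kappa_2}4(g+2g^2){\cal Y}+g\,{\cal W}(\mu_\pi^2,\mu_G^2)\nonumber\\
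&+\frac{\kappa_3}4\big[(1-\nu\nu')g+g^2\big]{\cal Y}+\frac{\kappa_3}{12}g{\cal X}
-g^2\,{\cal W}(-\rho_D^3,\rho_{LS}^3)\Big\},
\label{master}
\end{align}
where
\begin{equation}
{\cal W}(p_1,p_2)=\frac{p_1}3\big[2\tr(HH'^\dagger)-HH'^\dagger\big]
+\frac{p_2}3\big[H'^\dagger H-\tr H\,\tr H'^\dagger\big]
+(p_1-p_2)\Big(\frac{\nu\nu'}4{\cal Y}-\frac16{\cal X}\Big).
\end{equation}

Since $v=s/t$, only the following residues are needed. The quantity ${\cal R}[t^k/b^{n+1}]$ is the coefficient of $b^n$ in $t^{k+1}-2st^{k-1}+s^2t^{k-3}$, and
\begin{gather}
{\cal R}\Big[\frac{t^k}{a^nb}\Big]=w^{2-n},\qquad
{\cal R}\Big[\frac{t^k}{ab^2}\Big]=-kw-1-2s,\nonumber\\
{\cal R}\Big[\frac{t^k}{a^2b^2}\Big]=-k-\frac{1+s}w,\qquad
{\cal R}\Big[\frac{t^k}{ab^3}\Big]=\frac{{\cal R}[t^k/b^3]-3s^2}w-ks .
\end{gather}

For $Z_{TS}/r$, the terms of (\ref{master}) which are singular at $b=0$ are
\begin{equation}
{\cal T}=\frac1b-\frac{5\kappa_2}{6b^2}+\frac{\mu_\pi^2}{3b^3}
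+\frac{2\mu_\pi^2-\mu_G^2}3\Big(\frac1{ab^2}-\frac1{a^2b}\Big)
+\frac{\kappa_3(2+b)}{6b^3}+\frac{\rho_D^3}{3b^4}.
\end{equation}
For $rZ_{VS}$ it is simplest to use $S=q\cdot V$, which has $\Gamma'={\rm diag}(v,t)$ and $\nu'=-1$. Then
\begin{align}
{\cal T}={}&t^2\Big[\frac1b-\frac{\kappa_2}{6b^2}+\frac{\mu_\pi^2}{3b^3}
-\frac{\kappa_3(2+b)}{6b^3}+\frac{\rho_D^3}{3b^4}\Big]\nonumber\\
&+\frac{2\mu_\pi^2-\mu_G^2}3\Big(\frac{t^2}{ab^2}-\frac{v^2}{a^2b}\Big)
+\frac{2\rho_D^3+\rho_{LS}^3}3\,\frac{t^2-v^2}{a^2b^2}.
\end{align}
The residues of these two expressions are the $Z$ rows of table \ref{tab:power}. The other rows follow by inserting the remaining pairs of vertices (\ref{vertices}), and their helicity $+$ partners, into (\ref{master}).

\end{document}
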